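\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{float}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ff}{{\mathcal F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$p$-local finite groups of rank two]{A short classification of the $p$-local finite groups of rank two for odd $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

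\begin{document}

\begin{abstract}
We give a short proof of the classification of the saturated fusion systems over $p$-groups of rank two, $p$ odd, due to D\'\i az, Ruiz and Viruel and completed by Parker and Semeraro. It does not use Blackburn's lists of $p$-groups, the automorphism groups of their members, cohomology or a computer. The radical subgroups are read off from a critical subgroup, and the $3$-groups that remain are controlled by a quadratic polynomial over $\F_3$.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-local finite groups of Broto, Levi and Oliver \cite{BLO} abstract the way in which a finite group conjugates the subgroups of a Sylow $p$-subgroup $S$. Those that come from no finite group are called exotic. For odd $p$, exotic examples already occur when $S$ has rank two. Ruiz and Viruel \cite{RV} found three over $7^{1+2}_+$, and D\'\i az, Ruiz and Viruel \cite{DRV} found infinite families at $p=3$ when they treated all groups of rank two. Their proof runs through Blackburn's lists \cite{Bl1,Bl2} and studies the centric subgroups and the automorphisms of each group in turn. Parker and Semeraro \cite{PS} later showed that some systems had been missed, and they supplied them by computing the automorphism groups of the $3$-groups of maximal class.

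The purpose of this paper is to prove the complete result without any list of $p$-groups to start from. The $3$-groups $S(r;\beta,\gamma)$ in the statement have order $3^r$ and are defined in the Appendix. They are the groups $B(3,r;\beta,\gamma,0)$ in the notation of \cite{DRV}.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $\Ff$ be a saturated fusion system over a $p$-group $S$ of rank two. Then one of the following holds.
\begin{enumerate}[\rm (1)]
\item No proper subgroup of $S$ is $\Ff$-centric and $\Ff$-radical, and $\Ff$ is the fusion system of $S:\Out_\Ff(S)$.
\item $\Ff$ is the fusion system of a group $G$ with a normal subgroup $S_0$ such that $|S:S_0|=p$ and $\SL_2(p)\le G/S_0\le\GL_2(p)$.
\item $\Ff$ is the fusion system of an extension of one of these simple groups:
\begin{itemize}
\item $L_3(p)$, for any $p$;
\item ${}^2F_4(2)'$, $J_4$, $L_3(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$ with $3\nmid q$, for $p=3$;
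\item $Th$, for $p=5$;
\item $He$, $Fi_{24}'$ or $O'N$, for $p=7$;
\item $M$, for $p=13$.
\end{itemize}
\item $\Ff$ is exotic, and $S$ and its proper $\Ff$-centric $\Ff$-radical subgroups are as follows:
\begin{enumerate}[\rm (a)]
\item $S=7^{1+2}_+$, with all its subgroups of order $7^2$;
\item $S=S(2k;\beta,\gamma)$, $k\ge2$, with one or two $S$-classes of subgroups $(\Z/3)^2$;
\item $S=S(2k+1;0,0)$, $k\ge2$, with either
\begin{itemize}
\item one or two $S$-classes of subgroups $3^{1+2}_+$, and possibly the maximal subgroup $A\cong(\Z/3^k)^2$; or
\item one $S$-class of subgroups $(\Z/3)^2$, together with $A$, or with two $S$-classes of subgroups $3^{1+2}_+$, or with both.
\end{itemize}
\end{enumerate}
\end{enumerate}
The systems in {\rm (4b)} and {\rm (4c)} are exactly those marked exotic in Tables \ref{even} and \ref{odd}. Each of them exists and is determined by its entry.
\end{theorem}

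\begin{proof}
If $\Ff$ has no Alperin subgroup (Definition \ref{alp}), Corollary \ref{constrained} gives (1). Suppose it has one. If $|S|\le p^3$, then $S\cong p^{1+2}_+$ by Theorem \ref{reduction}, and Theorem \ref{RV} applies. If $|S|>p^3$, then $p=3$ and Corollary \ref{dichotomy} leaves two cases. In the first there is a single Alperin subgroup, of index $3$, and Corollary \ref{constrained} and Proposition \ref{shape} give (2). In the second, Theorem \ref{tables} gives (3) or (4).
\end{proof}

This is \cite[Theorem 1.1]{DRV} with the corrections that it needs. The systems with $\beta\ne0$ are those added in \cite{PS}. Compared with the 2004 preprint of \cite{DRV}, the prime for $Th$ is corrected and the list in (4c) is written out in full; see also Remark \ref{labels}.

The simplification comes from three sources.
\begin{itemize}
\item A critical subgroup shows at once that a proper centric radical subgroup is homocyclic or a central product of $p^{1+2}_+$ with a cyclic group. A few lines for each possibility then force $p=3$ or $|S|=p^3$.
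\item The $3$-groups that survive have a self-centralizing subgroup of order $9$. We determine them directly, and we show that their isomorphisms and automorphisms are governed by the cubes of three elements, that is, by a polynomial $\beta d^2+\gamma d$ over $\F_3$.
\item A fusion system over such a group is recognized from the conjugacy of elements of order $3$. This replaces the determination of the radical subgroups of the groups of Lie type.
\end{itemize}

Several ingredients are not new. The use of critical subgroups in rank two goes back to Feit and Thompson; see \cite[\S4]{BG}. The matrix computation in Theorem \ref{reduction} is from \cite{DRV}. Extending automorphisms of small radical subgroups to $S$ and comparing eigenvalues is a method of \cite{DRV}, Oliver \cite{Ol}, Grazian \cite{Gr} and \cite{PS}. The relations and the cube formula in the Appendix are Blackburn's \cite{Bl1}, and congruences equivalent to our criterion for automorphisms appear in \cite{PS}. The reduction of exoticism to simple groups follows \cite[\S9]{BLO} and \cite{DRV}. As in \cite{DRV}, we quote \cite{RV} for the group $p^{1+2}_+$, a saturation criterion of Broto, Levi and Oliver, and, for exoticism, the classification of finite simple groups.

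\medskip
\noindent{\bf Organization of the paper:} Section \ref{review} states the results on fusion systems that we quote. Section \ref{alperin} finds the Alperin subgroups. Section \ref{nonmax} reduces the problem to $3$-groups of maximal class, which are treated in Section \ref{max}. The Appendix contains the group theory and is independent of the rest.

\medskip
\noindent{\bf Notation:} The prime $p$ is odd. The rank of a $p$-group is the largest rank of an elementary abelian subgroup. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $\nu$ is the $3$-adic valuation. Groups are named as in the Atlas, and a superscript $\epsilon=+1$ or $-1$ means linear or unitary. An extension of a simple group $L$ is a group whose only nonabelian composition factor is $L$.

\section{$p$-local finite groups}\label{review}

We use the standard language of fusion systems \cite[Part I]{AKO}. In rank two, every saturated fusion system has a unique centric linking system \cite[Theorem E]{BLO}, so only fusion systems need to be discussed. Let $\Ff$ be a saturated fusion system over $S$. A subgroup $P$ is \emph{centric} if all its $\Ff$-conjugates contain their centralizers in $S$, and \emph{radical} if $O_p(\Out_\Ff(P))=1$.

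\begin{definition}\label{alp}
An \emph{Alperin subgroup} is a proper subgroup of $S$ that is centric, radical and fully normalized.
\end{definition}

If $P$ is Alperin, then $N_S(P)/P\cong\Out_S(P)$ is a nontrivial Sylow $p$-subgroup of $\Out_\Ff(P)$. By saturation, an element of $\Aut_\Ff(P)$ that normalizes $\Aut_S(P)$ extends in $\Ff$ to $N_S(P)$.

\begin{theorem}[{Alperin's theorem, \cite[Theorem A.10]{BLO}}]
Every morphism of $\Ff$ is a composite of restrictions of $\Ff$-automorphisms of $S$ and of Alperin subgroups.
\end{theorem}

\begin{theorem}[{\cite[Proposition 4.3]{BCGLO}}]
If $P$ is centric and fully normalized, then $N_\Ff(P)$ is the fusion system of a finite group $G$ with Sylow $p$-subgroup $N_S(P)$, such that $P\trianglelefteq G$ and $C_G(P)\le P$. In particular $G/P\cong\Out_\Ff(P)$.
\end{theorem}

We call $G$ a \emph{model} for $P$. The two theorems and the Schur--Zassenhaus theorem give the following.

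\begin{corollary}\label{constrained}
If $\Ff$ has no Alperin subgroup, then Theorem {\rm\ref{main}(1)} holds. If it has exactly one, $P$, then $P\trianglelefteq S$ and $\Ff$ is the fusion system of a model for $P$.
\end{corollary}

\begin{theorem}[{\cite[Proposition 5.1]{BLOg}}]\label{sat}
Let $G$ be a finite group with Sylow $p$-subgroup $S$. Let $Q_1,\dots,Q_m$ be centric subgroups of $\Ff_S(G)$, none of them $G$-conjugate to a subgroup of another. Put $K_i=\Out_G(Q_i)$ and choose $K_i\le\Delta_i\le\Out(Q_i)$. Let $\Ff$ be generated by $\Ff_S(G)$ and the preimages of the $\Delta_i$ in $\Aut(Q_i)$. Suppose that, for each $i$:
\begin{enumerate}[\rm (a)]
\item $p$ divides neither $|\Delta_i:K_i|$ nor $|K_i\cap K_i^\alpha|$ for $\alpha\in\Delta_i\setminus K_i$;
\item no proper subgroup of $Q_i$ is $\Ff$-centric, or centric and radical in $\Ff_S(G)$.
\end{enumerate}
Then $\Ff$ is saturated.
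\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{RV}}]\label{RV}
Every saturated fusion system over $p^{1+2}_+$ satisfies {\rm (1)}, {\rm (2)}, {\rm (3)} or {\rm (4a)} of Theorem {\rm\ref{main}}.
\end{theorem}

\section{Alperin subgroups in rank two}\label{alperin}

From now on $S$ has rank two. Recall that a noncyclic $p$-group has a normal subgroup $(\Z/p)^2$ \cite[Theorem 5.4.10]{Go}. Fix such a subgroup $U$ of $S$ and put
$$A=C_S(U),\qquad Z=\Omega_1(Z(S)).$$
The rank condition gives $\Omega_1(A)=U$. For $y\in S\setminus A$ of order $p$, put
$$V_y=\langle y\rangle Z,\qquad E_y=\langle y\rangle U .$$

\begin{proposition}\label{shape}
Let $P$ be an Alperin subgroup and $H=\Omega_1(P)$. Then either
\begin{itemize}
\item $P\cong(\Z/p^k)^2$ for some $k\geq1$, or
\item $H\cong p^{1+2}_+$ and $P=HC$, where $C=C_P(H)=Z(P)$ is cyclic.
\end{itemize}
In both cases $\Out_\Ff(P)$ acts faithfully on $H/\Phi(H)\cong\F_p^2$ and contains $\SL_2(p)$. In particular $|N_S(P):P|=p$.
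\end{proposition}

\begin{proof}
By \cite[Theorem 5.3.13]{Go}, $P$ has a characteristic subgroup $H$ of exponent $p$ on which every nontrivial $p'$-automorphism of $P$ acts nontrivially. We shall see that $H=\Omega_1(P)$. A maximal abelian normal subgroup of $H$ is self-centralizing and has order at most $p^2$. So $H$ is $\Z/p$, $(\Z/p)^2$ or $p^{1+2}_+$.

The kernel of the action of $\Aut_\Ff(P)$ on $H/\Phi(H)$ is a $p$-group. Since $\Aut_S(P)>\Inn(P)=O_p(\Aut_\Ff(P))$, the image has more than one Sylow $p$-subgroup. Hence $H/\Phi(H)$ has dimension two, and the image contains $\SL_2(p)$, which is generated by any two of its Sylow $p$-subgroups. The image therefore has no nontrivial normal $p$-subgroup, so the kernel is $\Inn(P)$.

Suppose $H$ is abelian. Then $H\le Z(P)$, so $H=\Omega_1(P)$. An involution of $\Aut_\Ff(P)$ that maps to $-1$ fixes no element of order $p$, so it has no nontrivial fixed point, and $P$ is abelian. It is homocyclic because $\Aut_\Ff(P)$ is irreducible on $\Omega_1(P)$.

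Suppose $H\cong p^{1+2}_+$. Then $P$ centralizes $H/Z(H)$, so it induces only inner automorphisms of $H$. Thus $P=HC$ with $C=C_P(H)$. By the rank condition $Z(H)$ is the only subgroup of order $p$ in $C$, so $C$ is cyclic. Finally $(hc)^p=c^p$ for $h\in H$ and $c\in C$, so $H=\Omega_1(P)$.
\end{proof}

\begin{proposition}\label{types}
Let $P$ be an Alperin subgroup. Then $|Z|=|S:A|=p$, and $P$ has one of the following types:
\begin{enumerate}
\item[\rm (A)] $P=A\cong(\Z/p^k)^2$;
\item[\rm (V)] $P=V_y\cong(\Z/p)^2$ for some $y$, and $N_S(P)=PU$;
\item[\rm (E)] $P=HC$ is nonabelian, and $H=E_y$ for some $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Z\le\Omega_1(Z(P))$. Either $Z(P)$ is cyclic or $N_S(P)$ acts nontrivially on $\Omega_1(Z(P))=H$, so $|Z|=p$. Hence $U$ is not central, $|S:A|=p$ and $[U,S]=Z\le P$. In particular $U$ normalizes $P$.

If $P$ is nonabelian, then $U$ centralizes $H/Z=H/\Phi(H)$. Hence $U\le P$, so $U\le H$ and $P$ has type (E).

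If $P$ is abelian and contains $U$, then $H=U$ and $P\le A$. As $N_A(P)$ centralizes $H$, it equals $P$. So $P=A$.

If $P$ is abelian and does not contain $U$, then $U$ acts nontrivially on $H$. But $U$ centralizes all $p$-th powers in $P$, since $[P,U]\le Z$. So $P=H$ has type (V).
\end{proof}

\begin{lemma}\label{extend}
\begin{enumerate}[\rm (a)]
\item No Alperin subgroup properly contains another.
\item Every proper centric radical subgroup is Alperin.
\item If $P$ is Alperin, every element of $\Aut_\Ff(P)$ that normalizes $\Aut_S(P)$ extends to an element of $\Aut_\Ff(S)$.
\item $\Ff$ is generated by $\Aut_\Ff(S)$ and the groups $O^{p'}(\Aut_\Ff(P))$ with $P$ Alperin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P<P'$ be Alperin. Since $P$ is centric, $Z(P')<P$. So $P'=HC$ is nonabelian and $P\cong C\times\Z/p$. As $P$ is homocyclic, $P'=H$ has order $p^3$. Now $\SL_2(p)$ is transitive on the maximal subgroups of $H$, so $P$ is $\Ff$-conjugate to $U$. Then $U$ is centric, $A=U$ and $|S|=p^3$. This contradicts $P'<S$ and proves (a).

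The group $\Aut_\Ff(S)$ permutes the Alperin subgroups. By (a) and Alperin's theorem, the $\Ff$-conjugates of an Alperin subgroup $P$ are its images under $\Aut_\Ff(S)$, which gives (b). For the same reason every morphism defined on $N_S(P)$ extends to $S$, which gives (c). Part (d) follows from (c) by the Frattini argument.
\end{proof}

\section{Reduction to maximal nilpotency class}\label{nonmax}

\begin{theorem}\label{reduction}
Let $P$ be an Alperin subgroup.
\begin{enumerate}[\rm (a)]
\item If $|S|\le p^3$, then $S\cong p^{1+2}_+$.
\item If $|S|>p^3$, then $p=3$.
\item If $P=HC$ has type {\rm (E)} and $|C|>p$, then $|S:P|=p$, $C\le Z(S)$, and $P$ is the only Alperin subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a model for $P$ and let $t\in G$ be an involution that maps to $-1\in\SL_2(p)\le G/P$. Put $K=C_G(t)$, $N=N_S(P)$ and $N_0=N\cap K$. The Frattini argument gives $G=PK$, and so $N=PN_0$.

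(a) Here $P\cong(\Z/p)^2$ and $K\cap P=1$. So $S=P:N_0$ is nonabelian of order $p^3$ and is generated by elements of order $p$.

(b) We take the three types in turn.

\smallskip
\noindent\textbf{Type (A).} Here $k\ge2$. An element of order $p$ of $\Aut_\Ff(A)\le\GL_2(\Z/p^k)$ has the form $1+J$, with $J\not\equiv0$ and $J^2\equiv0\pmod p$. If $p\ge5$, then $(1+J)^p\equiv1+pJ\not\equiv1\pmod{p^2}$, which is absurd.

\smallskip
\noindent\textbf{Type (E).} An element of $G$ acts on $Z=Z(H)$ by its determinant on $H/Z$. So $t$ centralizes $Z$, and hence the cyclic group $C$. Thus $K\cap P=C$ and $|N_0:C|=p$.

We claim that $N_0$ is cyclic. Otherwise there is $g\in N_0\setminus C$ of order $p$. It fixes a nontrivial coset of $Z$ in $H$. That coset contains exactly one element $h$ inverted by $t$, so $g$ centralizes $h$. Then $\langle g,h,Z\rangle$ has rank three, a contradiction.

Let $\lambda\in\F_p^\times$. Choose an element of $K$ that maps to $\diag(\lambda,\lambda^{-1})$ in the normalizer of $N/P$ in $\SL_2(p)$. It normalizes $N_0$, acts on $N_0/C$ as $\lambda^{\pm2}$, and centralizes $Z$. An automorphism of a cyclic $p$-group acts by the same scalar on all its composition factors. So $\lambda^2=1$ for every $\lambda$, and $p=3$.

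\smallskip
\noindent\textbf{Type (V).} Let $P=V_y$, so that $C_A(y)=Z$. First, $U$ is characteristic in $S$. Indeed, another normal subgroup $U'\cong(\Z/p)^2$ would satisfy $[U',S]=Z$ and normalize $P$. Then $PU=UU'$ and $[P,S]\le Z$, so $S=N_S(P)$ would have order $p^3$.

Let $Y=\{a\in A:[a,y]\in U\}$, the preimage of $C_{A/U}(y)\ne1$. The fibres of the map $a\mapsto[a,y]$ are cosets of $Z$, so $|Y|=p^3$. Hence $Y$ is abelian, and this map induces isomorphisms $Y/U\to U/Z\to Z$. Since $\Omega_1(Y)=U$, the $p$-th powers in $Y$ form a $y$-invariant subgroup of order $p$, which must be $Z$. So the $p$-th power map is also an isomorphism $Y/U\to Z$.

Let $\lambda\in\F_p^\times$. By Lemma \ref{extend}(c), some automorphism of $S$ acts on $\langle y\rangle$ as $\lambda^{-1}$ and on $Z$ as $\lambda$. By the commutator isomorphisms it acts on $U/Z$ as $\lambda^2$ and on $Y/U$ as $\lambda^3$. By the power map $\lambda^3=\lambda$. So again $p=3$.

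\smallskip
(c) We have seen that $N=HN_0$ with $N_0$ cyclic. So $C\le Z(N)$, and $N/H$ is cyclic of order $|C|\ge p^2$. Every element of order $p$ of $N$ therefore lies in $P$, and $\Omega_1(N)=H$. Thus $P=HC_N(H)$ is characteristic in $N$, which forces $N=S$.

Every Alperin subgroup contains $Z(S)\ge C$, so none has type (V). One of type (E) contains $\Omega_1(S)=H$, so it is $P$. Finally $A/U\cong S/H$ is cyclic and nontrivial, so $A$ is not homocyclic.
\end{proof}

The remaining groups satisfy the following condition.
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{$|S|=3^r$ with $r\ge4$, the centralizer $A$ of a normal subgroup $U\cong(\Z/3)^2$ has index $3$, and $|C_A(x)|=3$ for some $x\in S\setminus A$ of order $3$.}
\end{equation}

\begin{corollary}\label{dichotomy}
Suppose $|S|>p^3$ and $\Ff$ has an Alperin subgroup. Then $p=3$, and one of the following holds:
\begin{itemize}
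\item there is only one Alperin subgroup, and it has index $3$;
\item some $V_y$ or $E_y$ is Alperin.
\end{itemize}
Whenever some $V_y$ or $E_y$ is Alperin, $S$ satisfies \eqref{star}.
\end{corollary}

\begin{proof}
Only the last assertion is left to prove. If $V_y$ or $E_y$ is Alperin, then $C_A(y)$ centralizes it and so lies in its centre. Hence $C_A(y)=Z$.
\end{proof}

\section{Fusion systems in maximal nilpotency class}\label{max}

In this section $S$ has rank two and satisfies \eqref{star}. We use the following facts from the Appendix.

The subgroup $B=[S,S]=\Phi(S)$ has index $9$. The subgroups $Z<U\le B<A$ are characteristic, and $Z=Z(S)$ has order $3$. The $S$-class of any $y\in S\setminus A$ is $yB$. A \emph{frame} is a pair $(x,a)$ with $x\in S\setminus A$ of order $3$ and $a\in A\setminus B$. It identifies $S$ with a group $S(r;\beta,\gamma)$ and gives a generator $z$ of $Z$ such that
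$$(xa^d)^3=z^{c(d)},\qquad c(d)=\beta d^2+\gamma d\qquad(d\in\F_3).$$

The maximal subgroups other than $A$ are the three groups $M_d=\langle xa^d\rangle B$. When $c(d)=0$, write $V_d$ and $E_d$ for $V_y$ and $E_y$ with $y=xa^d$. By Proposition \ref{types} and Theorem \ref{reduction}(c), every Alperin subgroup is $A$ or is $S$-conjugate to some $V_d$ or $E_d$.

An automorphism of $S$ has a \emph{sign} $(e,f)\in\{\pm1\}^2$, given by its actions on $S/A$ and $A/B$. It acts on $Z$ as $e^rf$ and on $U/Z$ as $e^{r+1}f$ (Lemma \ref{frames}). The $3'$-group $W=\Out_\Ff(S)$ acts faithfully on $S/B$, so the sign embeds it in $\{\pm1\}^2$. As in \cite{DRV}, put
$$\eta=(1,-1),\qquad\omega=(-1,-1).$$
If $\omega\in W$, it normalizes every $M_d$. If $\eta$ or $\eta\omega$ lies in $W$, it normalizes one $M_d$ and exchanges the other two.

\begin{lemma}\label{signs}
If $A$ is Alperin, then $r$ is odd and $\eta\in W$. If $V_d$ or $E_d$ is Alperin, then $W$ contains an element that normalizes $M_d$ and has the following sign:
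$$
\begin{array}{|c|c|c|}\hline
 & V_d & E_d\\ \hline
r\text{ even} & \omega & \eta\omega\\ \hline
r\text{ odd} & \eta\omega & \omega\\ \hline
\end{array}
$$
\end{lemma}

\begin{proof}
Use Lemma \ref{extend}(c) to extend to $S$ an automorphism that represents $-1\in\SL_2(3)$. For $A$, the extension inverts $A$ and centralizes $S/A\cong\Aut_S(A)$; also $|A|=3^{r-1}$ is a square. For $V_d$ and $E_d$ it has $e=-1$, and it acts on $Z$ as $-1$ and $+1$ respectively.
\end{proof}

\begin{lemma}\label{fusion}
Let $y\in S\setminus A$ have order $3$.
\begin{enumerate}[\rm (a)]
\item $y$ is $\Ff$-conjugate into $A$ if and only if $V_y$ or $E_y$ is Alperin.
\item Suppose $A$ is not Alperin. Then $y$ is $\Ff$-conjugate into $Z$ if and only if $V_y$ is Alperin, and into $U\setminus Z$ if and only if $E_y$ is Alperin. Moreover no element of $Z$ is $\Ff$-conjugate into $U\setminus Z$.
\end{enumerate}
\end{lemma}

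\begin{proof}
The ``if'' statements hold because $\SL_2(3)$ is transitive on nonzero vectors. For the rest, put
$$X_0=(Z\setminus1)\cup\{y: V_y\text{ is Alperin}\},\qquad X_1=(U\setminus Z)\cup\{y:E_y\text{ is Alperin}\}.$$
These sets are disjoint by Lemma \ref{extend}(a). Each is preserved by the $\Ff$-automorphisms of $S$ and of the Alperin subgroups other than $A$. Their union is also preserved by $\Aut_\Ff(A)$. Now apply Alperin's theorem.
\end{proof}

Let $q\equiv\epsilon\pmod3$ and $n=\nu(q-\epsilon)$. A Sylow $3$-subgroup of $\SL_3^\epsilon(q)$ is $T_0=D:\langle x\rangle$, where $D\cong(\Z/3^n)^2$ is diagonal and $x$ is a cyclic permutation matrix. Its centre is the group of scalars, of order $3$, and every element of $T_0\setminus D$ has order $3$. A nonscalar element of order $3$ of $\SL_3^\epsilon(q)$ has the three cube roots of unity as eigenvalues, so
\begin{equation}\label{conj}
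\text{all nonscalar elements of order $3$ of $\SL_3^\epsilon(q)$ are conjugate.}
\end{equation}
If $n\ge2$, then $T_0$ satisfies \eqref{star} with $A=D$ and $c=0$. So $T_0=S(2n+1;0,0)$ and $T_0/Z=S(2n;0,0)$.

\begin{lemma}\label{SL3}
Let $\Ff=\Ff_S(G)$.
\begin{enumerate}[\rm (a)]
\item If $G\ge\SL_3^\epsilon(q)$ and $T_0=S$, then $c=0$ and every $E_d$ is Alperin.
\item If $G\ge\SL_3^\epsilon(q)$ and $T_0$ has index $3$ in $S$, then some $E_d$ is Alperin.
\item If $G\ge L_3^\epsilon(q)$ and $T_0/Z(T_0)=S$, then $c=0$ and every $V_d$ is Alperin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\SL_3^\epsilon(q)$ the subgroup $Z$ is central, so $A$ is not Alperin there. By \eqref{conj} and Lemma \ref{fusion}(b), every $E_d$ is Alperin there. So each $V_d$ is $G$-conjugate to $U$ and is not $\Ff$-centric. Lemma \ref{fusion}(a) now shows that $E_d$ is Alperin in $\Ff$.

In (b) and (c), $r$ is even, so $A$ is not Alperin and Lemma \ref{fusion}(b) applies.

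(b) The centre of $T_0$ is cyclic, so $T_0\neq A$. Hence $T_0=M_d$ for some $d$, and $Z(T_0)=Z$. As $T_0$ is generated by elements of order $3$, one of them lies outside $A$. By \eqref{conj} it is conjugate into $U\setminus Z$.

(c) By \eqref{conj}, every element of $S\setminus A$ is conjugate into $\Omega_1(D)/Z(T_0)$, which is the centre of $S$.
\end{proof}

In the tables below, $\Gamma=\langle\eta,\omega\rangle$. The third column lists the $S$-classes of Alperin subgroups, with alternatives separated by semicolons. An \emph{entry} is a choice of $(\beta,\gamma)$, of $W$ and of one alternative from the same row. When two groups are named, they correspond to the two values of $W$.

\begin{theorem}\label{tables}
Up to isomorphism, the saturated fusion systems over groups of rank two satisfying \eqref{star}, with an Alperin subgroup other than $A$, correspond bijectively to the entries of Tables {\rm\ref{even}} and {\rm\ref{odd}}. Each is realized or exotic as shown.
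\end{theorem}

\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}\hline
$(\beta,\gamma)$ & $W$ & Alperin subgroups & Group\\ \hline\hline
$(0,0)$ & $\langle\omega\rangle$, $\Gamma$ & $V_0,V_{\pm1}$ & $L_3(q)$, $L_3(q):2$\\ \hline
$(0,0)$ & $\Gamma$ & $E_0,V_{\pm1}$ & ${}^3D_4(q_0)$\\ \hline
$(0,0)$, $(0,\pm1)$ & $\langle\eta\omega\rangle$, $\Gamma$ & $E_0$ & $3.\PGL_3(q_0)$, $3.\PGL_3(q_0):2$\\ \hline
$(0,0)$ & $\langle\omega\rangle$, $\Gamma$ & $V_0$;\quad $V_{\pm1}$ & exotic\\ \hline
$(0,\pm1)$ & $\langle\omega\rangle$, $\Gamma$ & $V_0$ & exotic\\ \hline
$(1,0)$ & $\langle\omega\rangle$ & $V_0$ & exotic\\ \hline
$(1,-1)$ & $\langle\omega\rangle$ & $V_0$;\quad $V_1$;\quad $V_0,V_1$ & exotic\\ \hline
\end{tabular}
\medskip
\caption{$r=2k$, $k\geq2$. For $k=2$ only $(0,0)$ and $(0,-1)$ occur. Here $\nu(q_0-1)=k-1$ and $q=q_0^3$.}\label{even}
\end{table}

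\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}\hline
$(\beta,\gamma)$ & $W$ & Alperin subgroups & Group\\ \hline\hline
$(0,0)$ & $\langle\omega\rangle$, $\Gamma$ & $E_0,E_{\pm1}$ & $\SL_3(q)$, $\SL_3(q):2$\\ \hline
$(0,0)$ & $\langle\eta\omega\rangle$, $\Gamma$ & $V_0$ & $\PGL_3(q)$, $\PGL_3(q):2$\\ \hline
$(1,0)$ & $\langle\eta\omega\rangle$ & $V_0$ & $L_3(q).3$\\ \hline
$(0,0)$ & $\Gamma$ & $A,E_0,E_{\pm1}$ & ${}^2F_4(q_1)$\\ \hline
$(0,0)$ & $\langle\omega\rangle$, $\Gamma$ & $E_0$;\quad $E_{\pm1}$ & exotic\\ \hline
$(0,0)$ & $\Gamma$ & $A,E_0$;\quad $A,E_{\pm1}$ & exotic\\ \hline
$(0,0)$ & $\Gamma$ & $A,V_0$;\quad $V_0,E_{\pm1}$;\quad $A,V_0,E_{\pm1}$ & exotic\\ \hline
\end{tabular}
\medskip
\caption{$r=2k+1$, $k\geq2$. Here $q$ is as in Table \ref{even}, and $q_1=2^{3^{k-1}}$.}\label{odd}
\end{table}

\begin{proof}
The proof has five parts.

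\medskip
\noindent\textbf{Classification:} By Lemma \ref{signs}, $W$ is $\langle\omega\rangle$, $\langle\eta\omega\rangle$ or $\Gamma$. We first choose a frame in which $W$ is diagonal. If $W=\langle\omega\rangle$, any frame will do. Otherwise $W$ normalizes a unique maximal subgroup $M\neq A$, and we need an element of order $3$ in $M\setminus B$. If $W=\langle\eta\omega\rangle$, then $M$ contains an Alperin subgroup by Lemma \ref{signs}, and this provides one. If $W=\Gamma$ and $y\in M\setminus B$, then $\eta$ preserves the class $yB$, so it fixes $y^3\in Z$. As $\eta$ inverts $Z$, we get $y^3=1$.

By Lemma \ref{frames}, a sign $(e,f)$ is induced by an automorphism that is diagonal in the frame if and only if
\begin{equation}\label{diag}
\beta=e^{r+1}f\beta\qquad\text{and}\qquad\gamma=e^r\gamma .
\end{equation}
By the same lemma, replacing $a$ by $a^{-1}$ changes $(\beta,\gamma)$ to $(-\beta,\gamma)$, so we may assume $\beta\in\{0,1\}$. Replacing $x$ by $xa^m$, where $c(m)=0$, changes $c(d)$ to $c(d+m)$. Lemma \ref{signs} and \eqref{diag} now give the following.
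\begin{itemize}
\item $W=\langle\omega\rangle$. The Alperin subgroups are the $V_d$ ($r$ even) or the $E_d$ ($r$ odd), for $d$ in a nonempty set of zeros of $c$. If $r$ is odd, then $c=0$. If $c=0$, a shift makes that set $\{0\}$, $\{\pm1\}$ or $\F_3$. A shift also turns $d^2+d$ into $d^2-d$.
\item $W=\langle\eta\omega\rangle$. Either $r$ is even, $\beta=0$ and the only class is $E_0$, or $r$ is odd, $\gamma=0$ and the only class is $V_0$.
\item $W=\Gamma$. Then $\beta=0$, and $\gamma=0$ if $r$ is odd. At most one of $V_0$ and $E_0$ is Alperin, by Lemma \ref{extend}(a). If $c=0$, the pair $V_{\pm1}$ ($r$ even) or $E_{\pm1}$ ($r$ odd) may occur as well. If $r$ is odd, so may $A$.
\end{itemize}
These are the entries of the tables. The restriction for $r=4$ comes from Proposition \ref{structure}.

Different entries give nonisomorphic systems. Indeed $W$ and the number of Alperin classes of each type are invariants. By Lemma \ref{frames}, no change of frame relates two of the polynomials in the same table, and a change that preserves $d^2-d$ fixes every $M_d$.

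\medskip
\noindent\textbf{Uniqueness:} Let $\Ff$ and $\Ff'$ have the same entry. If $P$ is an Alperin subgroup $V_d$ or $E_d$, then $\Out(P)=\GL_2(3)$, so $O^{3'}(\Aut_\Ff(P))=O^{3'}(\Aut(P))$ does not depend on $\Ff$. By Lemma \ref{extend}(d), it is enough to match $\Aut_\Ff(S)$, the Alperin classes and, if $A$ is Alperin, $\Aut_\Ff(A)$.

Suppose $A$ is not Alperin. Identify the two $3$-groups by their frames. Then $\Aut_\Ff(S)$ and $\Aut_{\Ff'}(S)$ have the same image in $\GL(S/B)$. The kernel of $\Aut(S)\to\GL(S/B)$ is a $3$-group, so by Sylow's theorem an element of this kernel conjugates one group to the other. Such an element preserves the class of each $V_d$ and $E_d$.

Suppose $A$ is Alperin. Then $W=\Gamma$, so $X=\Aut_\Ff(A)$ is isomorphic to $\GL_2(3)$. A model for $A$ is $A:X$, since the centralizer of an involution that inverts $A$ is a complement. We claim that $X$ is unique up to conjugacy in $\Aut(A)=\GL_2(\Z/3^k)$.

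A Sylow $2$-subgroup $\Sigma$ of $X$ is semidihedral of order $16$ and is Sylow in $\Aut(A)$. Its unique quaternion subgroup $Q$ of order $8$ is normal in $X$, and $X$ induces all of $\Aut(Q)$. The group $Q$ spans the $2\times2$ matrices modulo $3$, hence modulo $3^k$, so its centralizer consists of the scalars. Therefore the normalizer $N$ of $Q$ in $\Aut(A)$ is the product of $X$ with the scalars. It follows that $X=\Sigma[X,X]=\Sigma[N,N]$ is determined by $\Sigma$, which proves the claim.

The two models are thus isomorphic, so we may assume $N_\Ff(A)=N_{\Ff'}(A)$. Then $M_0$ is the same for both systems, being the only $W$-invariant $M_d$. So the Alperin classes agree too.

\medskip
\noindent\textbf{Saturation:} Fix an entry. If it does not include $A$, use \eqref{diag} and Sylow's theorem to lift $W$ to a $2$-subgroup of $\Aut(S)$ that is diagonal on $S/B$, and put $G=S:W$. If it includes $A$, put $G=(\Z/3^k)^2:\GL_2(3)$, using $\GL_2(3)\le\GL_2(\Z[\sqrt{-2}])\le\GL_2(\Z_3)$. An element $x$ of order $3$ of $\GL_2(3)$ satisfies $1+x+x^2=0$ here, so this group has Sylow subgroup $S(2k+1;0,0)$, and $\Out_G(S)=\Gamma$. In both cases, no subgroup other than $A$ is Alperin in $\Ff_S(G)$.

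Let the $Q_i$ represent the $W$-orbits of the classes $V_d$ and $E_d$ in the entry. Their $G$-conjugates in $S$ are $N_G(S)$-conjugates. So they are centric, and none is conjugate into another.

The group $K_i=\Out_G(Q_i)\le\GL_2(3)$ normalizes $\Out_S(Q_i)$, which has order $3$. It contains $-1$, because the element of $W$ given by the table in Lemma \ref{signs} has both eigenvalues $-1$ on $Q_i/\Phi(Q_i)$. So $K_i$ is a Sylow $3$-normalizer in $\Delta_i=\SL_2(3)K_i$, and Theorem \ref{sat}(a) holds. A proper subgroup of $Q_i$ has order at most $3$ or becomes conjugate to $U$, so Theorem \ref{sat}(b) holds. The resulting system $\Ff$ is therefore saturated.

The new generators are defined only on the $Q_i$. So they do not change the automorphisms of $S$, of $A$, or of $V_d$ and $E_d$ when $M_d$ contains no subgroup of the entry. The $Q_i$ are centric and radical in $\Ff$. By Lemma \ref{extend}(a),(b), $\Ff$ has the prescribed entry.

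\medskip
\noindent\textbf{Realization:} It suffices to find the entry of each group. Note that if $Z$ is normal in the group, then neither $A$ nor any $V_d$ is Alperin.

\emph{The groups $\SL_3(q)$ and $L_3(q)$.} Here $\nu(q-1)=k$, and Lemma \ref{SL3} gives the Alperin subgroups. In $\SL_3(q)$ the subgroup $Z$ is central, so $\eta\notin W$. The group $W$ does not change on passing to $L_3(q)$.

\emph{The groups $\PGL_3(q)$ and $L_3(q).3$.} Let $\delta\in\PGL_3(q)$ be the image of $\diag(\lambda,1,1)$, where $\lambda$ has order $3^k$. Let $\varphi$ be the field automorphism $\mu\mapsto\mu^{q_0}$. Put $G=L_3(q)\langle a\rangle$, where $a=\delta$ or $a=\delta\varphi$.

Let $B$ be the image of $D$ in $L_3(q)$. Then $a$ normalizes $B$ and centralizes $\Omega_1(B)$, and $a^3\in B$. The element $[a,x]$ generates $B$ as an $\langle x\rangle$-module, so $x$ centralizes no element of $aB$. Hence the Sylow subgroup $S=B\langle a,x\rangle$ satisfies \eqref{star}, with $A=B\langle a\rangle$ and $r=2k+1$, and $S\cap L_3(q)=M_0$.

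The subgroup $A$ is not Alperin, because $\Aut_G(A)$ preserves its maximal subgroup $A\cap L_3(q)$. By \eqref{conj}, $x$ is conjugate into $Z$. No element outside $L_3(q)$ is conjugate into $U$. By Lemma \ref{fusion}, the only Alperin class is $V_0$.

If $a=\delta$, then $A$ is abelian, so $\beta=0$; and $\eta\notin W$ because $G/L_3(q)$ is abelian. If $a=\delta\varphi$, then $a$ acts on $B$, which has exponent $3^k$, as the $q_0$-th power. So $A$ is nonabelian and $\beta\ne0$, and only one entry is possible.

\emph{The groups $3.\PGL_3(q_0)$.} Take $\lambda,\mu\in\overline{\F}_{q_0}$ of orders $3^k$ and $9$. For $j\in\{0,\pm1\}$ put
$$a=\mu^j\diag(\lambda^{-2},\lambda,\lambda),\qquad G_j=\SL_3(q_0)\langle a\rangle\le\GL_3(\overline{\F}_{q_0}).$$
Then $G_j$ is a central extension of $\PGL_3(q_0)$ by $Z$. Its Sylow subgroup $D\langle a,x\rangle$ satisfies \eqref{star}, with $A=D\langle a\rangle$ and $r=2k$. We have $(xa^d)^3=\mu^{3jd}$, and $z=[a,x,\dots,x]$ does not depend on $j$. So $\beta=0$ and $\gamma$ takes all three values; when $k=2$ we discard $\gamma=1$. By Lemma \ref{SL3}(b), some $E_d$ is Alperin. As $Z$ is central, no $V_d$ is Alperin and $\eta\notin W$.

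\emph{The extensions by $2$.} The inverse transpose map acts on $\SL_3(q)$, $L_3(q)$, $\PGL_3(q)$ and $G_j$. It fixes $x$ and inverts $A$, so adjoining it adds $\eta$ to $W$. The determination of the Alperin subgroups above applies unchanged.

\emph{The group ${}^2F_4(q_1)$.} Here $\nu(q_1+1)=k$. By Proposition \ref{simple}(b) and Lemma \ref{SL3}(a), every $E_d$ is Alperin. All elements of order $3$ are conjugate, so $A$ is Alperin by Lemma \ref{fusion}(b).

\emph{The group ${}^3D_4(q_0)$.} By Proposition \ref{simple}(b), a Sylow subgroup $S$ has rank two and order $3^{2k}$, and it contains $3^{1+2}_+$. So $Z(S)$ is cyclic. By \eqref{conj}, the subgroup $L_3(q_0)$ contains a group $(\Z/3)^2$ whose four subgroups of order $3$ are conjugate. Any conjugate of it inside $S$ contains $Z$. Thus $Z$ is conjugate to another subgroup of $S$.

Since $Z$ is characteristic in $S$ and in any subgroup of type (E), some Alperin subgroup is abelian. It is not $A$, because $|A|=3^{2k-1}$. So some $V_y$ is Alperin, and $S$ satisfies \eqref{star}. By Lemma \ref{SL3}(b), some $E_d$ is Alperin too. Only one entry of Table \ref{even} has both types.

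\medskip
\noindent\textbf{Exoticism:} Suppose that an entry marked exotic is $\Ff_S(G)$. We may assume $O_{3'}(G)=1$.

\emph{First suppose that $A$ or some $V_d$ is Alperin.} Then some $y\in S\setminus A$ is conjugate into $Z$: either $V_y$ is Alperin, or both $E_y$ and $A$ are. Let $L$ be a minimal normal subgroup of $G$, and put $T=S\cap L\neq1$. Then $T$ contains $Z$, hence $y$, hence $M=\langle y\rangle B$. So $T\ge E_y\cong3^{1+2}_+$ and $C_S(T)=Z$. In particular $Z(T)$ is cyclic, so $L$ is nonabelian simple. Also $C_G(L)$ meets $S$ trivially, so it is trivial and $G/L\le\Out(L)$.

If $T\ne S$, then $T=M$ and $3$ divides $|\Out(L)|$. In that case $A$ is not Alperin, since $\Aut_G(A)$ preserves $A\cap L=B$. By Lemma \ref{fusion}, $V_y$ is then the only Alperin class. No exotic entry of Table \ref{odd} has this form, so
\begin{equation}\label{parity}
T=S,\qquad\text{or}\qquad |S:T|=3\text{ and $r$ is even.}
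\end{equation}
In either case the first alternative of Proposition \ref{simple}(a) is excluded.

If $L=L_3^\epsilon(q)$, then $|T|$ is a square, so $T=S$ by \eqref{parity}. By Lemma \ref{SL3}(c), all three $V_d$ are Alperin. This is not an exotic entry.

Otherwise $L$ contains $\SL_3^\epsilon(q)$, with $|T:T_0|\le3$, and $|T_0|$ is an odd power of $3$. If $r$ is odd, then $T_0=S$ by \eqref{parity}, and all three $E_d$ are Alperin by Lemma \ref{SL3}(a). If $r$ is even, then $|S:T_0|=3$, and some $E_d$ is Alperin by Lemma \ref{SL3}(b). Neither happens for an exotic entry.

\emph{In the remaining entries}, $r$ is odd, $c=0$, and the Alperin subgroups are one or two classes of subgroups $E_d$. The generators of $\Ff$ preserve $Z$, so we may replace $G$ by $N_G(Z)$. The group $G/Z$ has Sylow subgroup $S(r-1;0,0)$, with centre $U/Z$. By Lemma \ref{fusion}, the image of $xa^d$ is conjugate into $U/Z$ if $E_d$ is Alperin, and is not conjugate into $A/Z$ otherwise. By the same lemma, the Alperin subgroups for $G/Z$ are one or two classes of subgroups $V_d$. We have just shown that this is impossible.
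\end{proof}

\begin{remark}\label{labels}
Three labels in Table \ref{odd} differ from earlier ones. In the 2004 preprint of \cite{DRV}, the group ${}^2F_4(q)$ is attached to the entry $A,E_0$ instead of $A,E_0,E_{\pm1}$, and the entry $V_0,E_{\pm1}$ is attributed to a group. The arXiv version of \cite{PS} calls the entry with $\beta=1$ exotic. The group $L_3(q)\langle\delta\varphi\rangle$ that realizes it is the case $p=3$ of a construction of Grazian and Parker \cite{GP}.
\end{remark}

\appendix

\section{Group theoretical background}

Let $R=\Z[\xi]$, where $\xi$ is a primitive cube root of unity, and put $\pi=\xi-1$. Then $\pi^2+3\pi+3=0$ and $3R=\pi^2R$. Let $r\ge4$ and $\beta,\gamma\in\F_3$, with $\beta=0$ if $r=4$. Let $B=R/\pi^{r-2}R$, written additively, and name its elements
$$b=1,\qquad z=\pi^{r-3},\qquad u=1-\beta z,\qquad w=\gamma z-3-\pi .$$
The group $S(r;\beta,\gamma)$ is generated by the additive group $B$ and two elements $a$ and $x$, with
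\begin{equation}\label{rel}
v^a=uv,\quad v^x=\xi v\quad(v\in B),\qquad a^3=w,\qquad a^x=ab,\qquad x^3=1 .
\end{equation}
In $B$ we have $u^3=1$, $uw=w$ and $1+u+u^2=3=\pi w$. The first two equations show that the cyclic extension $A=B\langle a\rangle$ exists. The third gives $(ab)^3=w+3=\xi w$, so $x$ defines an automorphism of $A$. It has order $3$, because $1+\xi+\xi^2=0$. So $S(r;\beta,\gamma)=A:\langle x\rangle$ has order $3^r$.

This group satisfies \eqref{star} with $U=\pi^{r-4}B$, since $x$ fixes no element of $aB$. For $r\geq5$, the relations show that $S(r;0,0)/\langle z\rangle=S(r-1;0,0)$.

\begin{proposition}\label{structure}
Let $S$ satisfy \eqref{star}, and put $B=[S,S]$ and $Z=Z(S)$.
\begin{enumerate}[\rm (a)]
\item $B=\Phi(S)$ is abelian of index $9$, $U=\Omega_1(B)$ and $|Z|=3$. In particular $U$ and $A$ are characteristic.
\item If $y\in S\setminus A$, then $C_A(y)=Z$, the class of $y$ is $yB$, and $y^3\in Z$.
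\item Every frame $(x,a)$ satisfies \eqref{rel} for unique $\beta$ and $\gamma$, with $b=[a,x]$ and $z=[a,x,\dots,x]$, where $x$ occurs $r-2$ times.
\item $(xa^d)^3=c(d)z$, where $c(d)=\beta d^2+\gamma d$.
\item $A$ is abelian if and only if $\beta=0$, and $S$ has rank two if and only if $(r,\gamma)\ne(4,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $x$ as in \eqref{star}. Then $Z=C_A(x)=[U,S]\le B$, and $|C_S(x)|=9$. The class of $x$ has $|S|/9$ elements and lies in $xB$, while $S/B$ is not cyclic. So $B=\Phi(S)$ has index $9$, and $xB$ is the class of $x$.

It follows that all elements of $xB$ and of $x^{-1}B$ have order $3$. This means that
$$v^{x^2}v^xv=1=v^xv^{x^2}v\qquad(v\in B),$$
so the three $\langle x\rangle$-conjugates of $v$ commute. The same class count in the group $\langle x\rangle B$ shows that it is generated by $x$ and one element $v\in B$. Hence $B=\langle v,v^x,v^{x^2}\rangle$ is abelian. It is a cyclic $R$-module, with $x$ acting as $\xi$.

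Let $a\in A\setminus B$ and $b=[a,x]$. Since $S/B$ is abelian, $a$ acts $R$-linearly on $B$, and so as a scalar $u$. As $B$ is the normal closure of $b$, it is generated by $b$ as a module. We identify $B$ with $R/\pi^{r-2}R$ so that $b=1$. No such $a$ lies in $U$, for otherwise $b\in Z$ and $|B|=3$. Hence $U=\Omega_1(B)$, and (a) holds.

Since $a$ centralizes $U$, we have $u\equiv1\pmod{\pi^2}$. Put $w=a^3\in B$. Then $uw=w$, and conjugating $a^3$ by $x$ gives
$$\pi w=1+u+u^2\equiv3\pmod{\pi^4}.$$
If $r\ge5$, this shows that $w$ generates $\pi B$, so $\pi(u-1)=0$. If $r=4$, then $u=1$. In both cases $u=1-\beta z$ for some $\beta$, so $\pi w=3$ and $w=\gamma z-3-\pi$ for some $\gamma$. This proves (c) for our chosen $x$.

An element $y\in S\setminus A$ acts on $B$ as a scalar congruent to $1\pm\pi$ modulo $\pi^2$, so $C_B(y)=Z$. It commutes with no element of $A\setminus B$, since the two would generate $S$. This gives (b), and then (c) holds for every frame.

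For (d), use $a^x=ab$ and $a^{x^2}=abb^x$ to obtain
\begin{align*}
(xa)^3&=a^{x^2}a^xa=w+(1+\xi)u^2+u=(\gamma+\beta)z,\\
(x^{-1}a)^3&=a^xa^{x^2}a=w+u^2+(1+\xi)u=(\gamma-\beta)z .
\end{align*}
By (b), $xa^{-1}$ is conjugate to the inverse of $x^{-1}a$, and (d) follows.

The first claim of (e) is clear. By (b), an elementary abelian subgroup not contained in $A$ has order at most $9$. In $A$ we have $(av)^3=w+3v$ for $v\in B$. This is nonzero if $r\ge5$, and it equals $(\gamma-1)\pi$ if $r=4$. So $\Omega_1(A)=U$ unless $(r,\gamma)=(4,1)$, in which case $A\cong(\Z/3)^3$.
\end{proof}

\begin{lemma}\label{frames}
Let $(x,a)$ and $(x',a')$ be frames, with $x'\in(xa^m)^eB$ and $a'\in a^fB$, where $e,f=\pm1$. Then
$$z'=e^rfz,\qquad c'(d)=e^{r+1}f\,c(m+efd).$$
There is an automorphism taking $(x,a)$ to $(x',a')$ if and only if $c'=c$. It acts on $Z$ as $e^rf$ and on $U/Z$ as $e^{r+1}f$.
\end{lemma}

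\begin{proof}
We have $[a',x']\equiv efb$ modulo $[B,S]=\pi B$, and $x'$ acts on $B$ as $1+e\pi$ modulo $\pi^2$. So $z'=(e\pi)^{r-3}ef=e^rfz$. The element $x'a'^d$ lies in $(xa^{m+efd})^eB$, so its cube is $e\,c(m+efd)z$ by Proposition \ref{structure}(b). This gives $c'$.

The polynomial $c$ determines $\beta$ and $\gamma$, and hence the relations \eqref{rel}. This proves the criterion. The action on $U/Z$ follows from the commutator pairing $U/Z\times S/A\to Z$.
\end{proof}

We end with the facts on simple groups used in Section \ref{max}. Part (a) depends on their classification.

\begin{proposition}\label{simple}
\begin{enumerate}[\rm (a)]
\item Let $L$ be a finite simple group whose Sylow $3$-subgroup $T$ has rank two and contains $3^{1+2}_+$. Then either $|T|=27$ and $3\nmid|\Out(L)|$, or $L$ is one of
$$L_3^\epsilon(q),\qquad G_2(q),\qquad{}^2F_4(q),\qquad{}^3D_4(q),$$
where $q\equiv\epsilon\pmod3$.
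\item Put $n=\nu(q-\epsilon)$. The Sylow $3$-subgroups of these four groups have rank two and orders $3^{2n}$, $3^{2n+1}$, $3^{2n+1}$ and $3^{2n+2}$. The last three groups contain $\SL_3^\epsilon(q)$. If $\epsilon=1$, then ${}^3D_4(q)$ contains $L_3(q)$. The group ${}^2F_4(q)$ has one class of elements of order $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The alternating groups of $3$-rank two have abelian Sylow $3$-subgroups. The sporadic groups of $3$-rank two have $|T|\le27$ and $|\Out(L)|\le2$ \cite[Tables 5.3 and 5.6.1]{GLS}, and so does ${}^2F_4(2)'$. In characteristic $3$, the groups of $3$-rank two are $L_2(9)$, $L_3(3)$ and $U_3(3)\cong G_2(2)'$ \cite[Table 3.3.1]{GLS}, and these have $|T|\le27$ and $3\nmid|\Out(L)|$. In other characteristics, $T$ has a unique elementary abelian subgroup of maximal rank unless $L$ is in the displayed list \cite[10-2]{GL}. But $3^{1+2}_+$ has four such subgroups.

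(b) The orders and ranks are in \cite[\S4.10]{GLS}. For the subgroups, see \cite{Co,K1} for $G_2(q)$, \cite{K2} for ${}^3D_4(q)$, and \cite{Ma} for ${}^2F_4(q)$. The last reference also contains the statement on elements of order $3$.
\end{proof}

\end{document}
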